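\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1.} #2\par\medskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Rationality of the representation varieties \protect\\ of Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every irreducible component of the $GL_n(\CC)$-representation variety of a finitely generated Fuchsian group is rational, and that so is the variety of irreducible solutions of any solvable multiplicative Deligne--Simpson problem.
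\end{abstract}

\tableofcontents

\section{Introduction}

The homomorphisms from a finitely generated group $\Gamma$ to $GL_n$ form an affine variety, the representation variety $\Hom(\Gamma,GL_n)$. For the fundamental group of a closed orientable surface, Rapinchuk, Benyash-Krivetz, and Chernousov proved that this variety is irreducible and rational~\cite{RBC}. For a nonorientable surface, Benyash-Krivets and Chernousov proved that all of its irreducible components are rational~\cite{BC}.

The same question arises for Fuchsian groups with torsion. A cocompact Fuchsian group has a presentation
\begin{equation}\label{eq:group}
\Gamma=\Bigl\langle a_j,b_j,c_i\Bigm| c_1^{d_1}=\dots=c_r^{d_r}=[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_r=1\Bigr\rangle,
\end{equation}
and the dimensions of its representation varieties were studied in~\cite{LS,LL}. The method of~\cite{RBC} is to solve the long relation for one pair $a_j,b_j$, and it needs little change when $g\geq2$. When $g=0$, for instance for a triangle group, there is no such pair.

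More generally, one can fix conjugacy classes $\cC_1,\dots,\cC_r$ in $GL_n$ and consider the equation
\begin{equation}\label{eq:relation}
[A_1,B_1]\cdots[A_g,B_g]\,C_1\cdots C_r=1,\qquad C_i\in\cC_i.
\end{equation}
For $g=0$, the existence of irreducible solutions is the Deligne--Simpson problem; see~\cite{CBS,Shu1}. Shu recently proved that the moduli space of solutions is always irreducible~\cite{Shu2}. Rains related the genus zero problem to line bundles on curves in a rational surface~\cite{R1}, and showed that the space of such line bundles with Euler characteristic one is rational (\cite{R2}, Theorem~7.1). Solutions of~\eqref{eq:relation} correspond to Euler characteristic zero. Twisting changes the Euler characteristic by multiples of an integer $m$, the greatest common divisor of the multiplicities of all Jordan blocks of the $\cC_i$, so this gives rationality when $m=1$. A hyperbolic triangle group has irreducible representations with arbitrarily large $m$, and a component of a representation variety may also contain no irreducible representation at all. We treat all of these cases.

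\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely generated Fuchsian group. For every $n$, each irreducible component of $\Hom(\Gamma,GL_n)$ is rational.
\end{theorem}

When $g=0$, the group~\eqref{eq:group} has finite abelianization, so the theorem holds for $SL_n$ as well. For irreducible representations, we need no assumption on the conjugacy classes.

\begin{theorem}\label{thm:irreducible}
For any $g\geq0$ and any classes $\cC_i$, the variety of irreducible solutions of~\eqref{eq:relation} is empty or rational.
\end{theorem}

The main step is Theorem~\ref{thm:classification}. It says that in genus zero the moduli space of irreducible solutions is birational to a possibly twisted character variety of rank $m$ on a \emph{closed} surface, to which the method of~\cite{RBC} applies. This is analogous to the theorem of King and Schofield on vector bundles on curves~\cite{KS}. The passage from punctured surfaces to surfaces of higher genus by means of full flags over a noncommutative ring is due to Goncharov and Kontsevich~\cite{GK}, following Fock and Goncharov~\cite{FG}. Arbitrary conjugacy classes do not supply such flags, and we use sheaves of rank $m$ on the plane instead. We make no claim about the rationality of the quotient by conjugation.

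Section~\ref{sec:representations} introduces the invariants of~\eqref{eq:relation} and reduces to the case of three matrices. Section~\ref{sec:sheaves} identifies the moduli space for three matrices with a space of sheaves that depends only on these invariants. Section~\ref{sec:main} contains the proofs of the two theorems.

We work over $\CC$. Varieties and moduli spaces carry their reduced structure, and $[A,B]=ABA^{-1}B^{-1}$.

\section{Representation varieties}
\label{sec:representations}

\subsection{Data and their types}

\begin{definition}
A \emph{datum} of rank $n$ is a tuple $\bc=(g;\cC_1,\dots,\cC_r)$, where $g\geq0$, $r\geq1$, and the $\cC_i$ are conjugacy classes in $GL_n$. We write $R(\bc)$ for the variety of irreducible solutions of~\eqref{eq:relation}, and call $\bc$ \emph{solvable} if $R(\bc)$ is nonempty.
\end{definition}

It is standard that $R(\bc)$ is a principal $PGL_n$-bundle over a smooth variety $M(\bc)$, with
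\begin{equation}\label{eq:dimension}
\dim M(\bc)=2+(2g-2)n^2+\sum_i\dim\cC_i.
\end{equation}
Let $\overline M(\bc)$ be the affine quotient by $GL_n$ of the variety of all solutions with $C_i$ in the closure of $\cC_i$. It contains $M(\bc)$ as an open subset.

\begin{theorem}[\cite{Shu2}, main theorem]\label{thm:shu}
If $\overline M(\bc)$ is nonempty, then it is irreducible.
\end{theorem}

In particular, $M(\bc)$ and $R(\bc)$ are irreducible when $\bc$ is solvable.

\begin{definition}
Let $\bc$ be solvable. Let $m$ be the largest integer such that each $\cC_i$ is the direct sum of $m$ copies of a class $\cC_i^0\subset GL_{n/m}$. The \emph{type} of $\bc$ is the triple $(m,h,\zeta)$, where
\[
2h-2=(2g-2)(n/m)^2+\sum_i\dim\cC_i^0,\qquad \zeta=\prod_i\det\cC_i^0 .
\]
\end{definition}

Then $\zeta^m=1$. Since $\dim\cC_i=m^2\dim\cC_i^0$, we have
\[
\dim M(\bc)=2p,\qquad\text{where } p=1+m^2(h-1).
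\]
It follows that $h\geq0$, and that $h=0$ only if $m=1$ and $M(\bc)$ is a point.

To recover $R(\bc)$ we need the stack $\mathfrak M(\bc)=[R(\bc)/GL_n]$, which is a $\mathbb G_m$-gerbe over $M(\bc)$. By the dimension of a gerbe we mean that of its coarse space.

\begin{definition}
Two irreducible $\mathbb G_m$-gerbes are \emph{birational} if they have nonempty open substacks related by an isomorphism that is the identity on scalar automorphisms. Solvable data $\bc$ and $\bc'$ are \emph{equivalent} if $\mathfrak M(\bc)$ and $\mathfrak M(\bc')$ are birational.
\end{definition}

We will often use the following criterion. Suppose that a morphism between irreducible gerbes of the same dimension is the identity on scalars and is injective on isomorphism classes. Then it is birational on coarse spaces, since the characteristic is zero, and so the gerbes are birational.

The next lemma is a form of an argument of King and Schofield~\cite{KS}.

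\begin{lemma}\label{lem:frames}
Let $\bc$ and $\bc'$ be equivalent data of ranks $n$ and $n'$, with $n=kn'$. If $R(\bc')$ is rational, then so is $R(\bc)$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ and $\mathcal V'$ be the tautological vector bundles on a common open substack. Scalars act on both with weight one. At the generic point, such bundles are modules over a central simple algebra, so they are determined by their rank. After shrinking, we may thus assume $\mathcal V\cong\mathcal V'^{\oplus k}$. The frame bundle of $\mathcal V$ is open both in $R(\bc)$ and in the total space of $\mathcal V^{\oplus n}=\mathcal V'^{\oplus nk}$. The latter is a vector bundle over the total space of $\mathcal V'^{\oplus n'}$, which likewise shares an open subset with $R(\bc')$.
\end{proof}

\subsection{Reduction to three punctures}

The first construction below is an explicit instance of the spectral description in~\cite{GK}. The second is a form of the Killing--Coxeter identity; compare~\cite{Boalch}.

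\begin{proposition}\label{prop:three}
A solvable datum with $g=0$ or $r=1$ is equivalent to a solvable datum of the same type with $g=0$ and $r=3$.
\end{proposition}

\begin{proof}
Call a family of nonzero scalars \emph{generic} if it is multiplicatively independent modulo the group generated by the eigenvalues of the $\cC_i$. In each of two steps, we attach functorially to a solution of the given datum a solution of a new one. We check that $m$, $\zeta$, and the dimension~\eqref{eq:dimension} are unchanged, that the old solution can be recovered, and that irreducibility is preserved. The criterion above then applies.

\step{1}{From one puncture to genus zero}

Let $\bc=(g;\cC)$ with $g\geq1$, and choose generic $q_0,\dots,q_g,\kappa,\tau$. Cut the surface along $g+1$ curves into two spheres with holes, the first containing the puncture. After rescaling $A_0$ by $\kappa$, a solution is then the same as a pair of $n$-dimensional spaces $W_1,W_2$ with automorphisms $A_j$ and $C\in\cC$ of $W_1$ and isomorphisms $B_j:W_1\to W_2$ such that
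\[
A_0\cdots A_g=\kappa C^{-1},\qquad (B_0A_0^{-1}B_0^{-1})\cdots(B_gA_g^{-1}B_g^{-1})=\kappa^{-1}.
\]
On $V=W_1\oplus W_2$, put
\[
K_j^\circ=1+\begin{pmatrix}1\\ B_j\end{pmatrix}\begin{pmatrix}A_j-1&\ (q_j-A_j)B_j^{-1}\end{pmatrix}.
\]
This operator is conjugate to $\diag(q_j,1)$, and its $q_j$-eigenspace is the graph of $B_j$.

Write $N=l(N)d(N)u(N)$ for the decomposition of an operator into block lower unipotent, diagonal, and upper unipotent factors, when it exists. A direct computation gives $d(K_j^\circ)=\diag(A_j,\,q_jB_jA_j^{-1}B_j^{-1})$. Starting from $N_{-1}=1$, define
\[
K_j=u(N_{j-1})^{-1}K_j^\circ\,u(N_{j-1}),\qquad N_j=N_{j-1}K_j .
\]
Then $N_j$ has such a decomposition, with $d(N_j)=d(N_{j-1})d(K_j^\circ)$. Hence $d(N_g)=\diag(\kappa C^{-1},q\kappa^{-1})$, where $q=q_0\cdots q_g$, and $N_g=PQ$ with
\[
P=l(N_g)\diag(\kappa\tau^{-1}C^{-1},\,q\kappa^{-1}),\qquad Q=\diag(\tau,1)\,u(N_g).
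\]
Thus $(K_0,\dots,K_g,Q^{-1},P^{-1})$ solves a datum of genus zero and rank $2n$. Its classes have total dimension $2(g+3)n^2+\dim\cC$, so~\eqref{eq:dimension} is unchanged. So are $m$ and $\zeta$, as one reads off from the diagonal blocks. The spaces $W_1$ and $W_2$ are eigenspaces of $Q$ and $P$. From them we recover the $K_j^\circ$, and hence the $A_j$ and $B_j$.

Let $V'\subset V$ be invariant, and put $W_i'=V'\cap W_i$. Take determinants in $K_0\cdots K_g=PQ$ on $V'$, and compare the exponents of the generic scalars. We find that $W_1'$, $W_2'$, and the $q_j$-eigenspace of each $K_j|_{V'}$ all have half the dimension of $V'$. So $V'=W_1'\oplus W_2'$. It follows that $V'$ is preserved by all $u(N_j)$, and hence by all $K_j^\circ$. This gives $A_jW_1'=W_1'$. The graph of $B_j$ meets $V'$ in half its dimension, so $B_jW_1'=W_2'$. If the original solution is irreducible, then $V'$ is $0$ or $V$.

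\step{2}{From genus zero to three punctures}

Let $C_1\cdots C_r=1$ in $GL(W)$. Choose generic $t_1,\dots,t_r,\tau_1,\dots,\tau_r$, and put $\lambda=t_1\cdots t_r$. Let $V=V_1\oplus\dots\oplus V_r$ be a sum of copies of $W$. Let $a:V\to W$ be the sum map, and let $b:W\to V$ have the invertible components $b_i=\tau_i(t_iC_i-1)$.

Let $Q$ be the block upper triangular matrix with $Q_{ii}=\tau_i$ and $Q_{ij}=-b_i$ for $j>i$. Then $P=Q+ba$ is block lower triangular, with diagonal blocks $\tau_it_iC_i$. If $Qy=bw$, then
\[
w+\sum_{j\geq i}y_j=t_iC_i\Bigl(w+\sum_{j>i}y_j\Bigr),
\]
so $1+aQ^{-1}b=\lambda$. Therefore $T=Q^{-1}P=1+Q^{-1}ba$ is conjugate to $\lambda1_n\oplus1_{(r-1)n}$. The triple $(P,T^{-1},Q^{-1})$ has product one. Its classes have total dimension $(2r^2-2)n^2+\sum\dim\cC_i$, and again $m$, $\zeta$, and~\eqref{eq:dimension} are unchanged. The subspaces $V_{\leq i}$ and $V_{\geq i}$ are sums of generalized eigenspaces of $Q$ and $P$, respectively. From them we recover the $V_i$, their identifications with $W=V/\ker(P-Q)$, and the $C_i$.

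Let $V'$ be invariant, and let $d$ be the multiplicity of $\lambda$ in $T|_{V'}$. Taking determinants in $P=QT$ shows that each diagonal block of $P$, and of $Q$, contributes exactly $d$ eigenvalues on $V'$. Thus $V'\cap V_{\leq i}$ and $V'\cap V_{\geq i}$ have dimensions $id$ and $(r-i+1)d$. It follows that $V'=\bigoplus(V'\cap V_i)$, with summands of dimension $d$. Since $T-1$ has rank $d$ on $V'$, we have $\dim a(V')=d$, so the summands are all the same subspace of $W$. This subspace is preserved by the diagonal blocks of $P$, hence by the $C_i$. Irreducibility is therefore preserved.
\end{proof}

\section{Moduli spaces of sheaves}
\label{sec:sheaves}

Throughout this section, $\bc=(0;\cC_0,\cC_1,\cC_2)$ is a solvable datum of rank $n$ and type $(m,h,\zeta)$ with $h\geq1$. The index $i$ is taken modulo three. A sheaf is \emph{acyclic} if all of its cohomology groups, including $H^0$, vanish.

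\subsection{The rational surface}

Let $\Delta\subset\PP^2$ be the union of the lines $\ell_i=\{x_i=0\}$, and give $\ell_i$ the coordinate $t_i=-x_{i+1}/x_{i+2}$. A vector bundle on $\Delta$ that is trivial on each line is determined by its \emph{holonomy}, the product of the transition matrices along $\ell_0\to\ell_1\to\ell_2\to\ell_0$.

For each eigenvalue $\xi$ of $\cC_i$, let $s$ be the size of the largest Jordan block. Blow up $s$ times at the point $t_i=\xi$, always on the strict transform of $\ell_i$. Let $e_1,\dots,e_s$ be the total transforms of the exceptional curves, and let $r_j$ be the number of Jordan blocks of size at least $j$. We suppress the dependence on $(i,\xi)$. Let $\pi:Z\to\PP^2$ be the result of all these blowups. If $u$ is a local equation of $\ell_i$ and $t=t_i-\xi$, then
\begin{equation}\label{eq:ideal}
(u,t^j)\OO_Z=\OO_Z(-e_1-\dots-e_j)\qquad(1\leq j\leq s).
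\end{equation}

The strict transform $D=D_0+D_1+D_2$ of $\Delta$ is isomorphic to $\Delta$, and the canonical class is $K=-D$. Put $U=Z-D$. Define $\gamma\in\Pic Z$ by
\[
m\gamma=nH-\sum_{i,\xi,j}r_je_j,
\]
where $H$ is the class of a line. By the definition of $m$, the class $\gamma$ is primitive. For each $i$, we have $\sum_{\xi,j}r_j=n$ and $\dim\cC_i=n^2-\sum_{\xi,j}r_j^2$. Hence
\[
\gamma\cdot D_i=0,\qquad\gamma^2=2h-2,
\]
and curves of class $m\gamma$ have arithmetic genus $p$. On $D_i$, the line bundle $\OO_D(\gamma)$ is trivialized by $\det(x_{i+1}+x_{i+2}C_i^0)$, where $C_i^0\in\cC_i^0$. Its holonomy is therefore $\zeta$.

\subsection{Spectral curves}

We first recall the passage from curves to matrices; compare~\cite{R1}. Let $S\subset U$ be an integral projective curve. Then $\OO_S(S)\cong\omega_S$ and $H^1(\OO_Z)=0$, so
\begin{equation}\label{eq:system}
\dim|S|=p_a(S).
\end{equation}
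Suppose that $S$ is not contracted by $\pi$, and let $G$ be an acyclic line bundle on $S$. A general line bundle of degree $p_a(S)-1$ has this property. By~\cite{Beauville}, the sheaf $\pi_*G$ has a functorial resolution
\[
0\longrightarrow\OO(-2)^k\xrightarrow{\ x_0X_0+x_1X_1+x_2X_2\ }\OO(-1)^k\longrightarrow\pi_*G\longrightarrow0,\qquad k=S\cdot H .
\]
The curve $\pi(S)$ misses the vertices of $\Delta$, so the $X_i$ are invertible. The matrices $C_i=X_{i+1}^{-1}X_{i+2}$ satisfy $C_0C_1C_2=1$.

\begin{lemma}\label{lem:dictionary}
The triple $(C_0,C_1,C_2)$ is irreducible, and its conjugacy class determines $(S,G)$. For each $(i,\xi)$ and $j\leq s$, we have
\[
\dim\coker(C_i-\xi)^j=S\cdot(e_1+\dots+e_j),
\]
and $C_i$ has no other eigenvalues and no larger Jordan blocks.
\end{lemma}

\begin{proof}
The determinant of $\sum x_iX_i$ is the equation of the integral curve $\pi(S)$, and an invariant subspace would factor it. The triple determines $\pi_*G$. This determines $S$ and $G$, because $S\to\pi(S)$ is finite and birational.

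The restriction of $\pi_*G$ to $\ell_i$ is the $\CC[t_i]$-module defined by $C_i$. So $\coker(C_i-\xi)^j$ has the same length as $G/(u,t^j)G$, and the formula follows from~\eqref{eq:ideal}. For $j=s$, these numbers add up over $\xi$ to $S\cdot(H-D_i)=k$. This proves the last assertion.
\end{proof}

Let $\mathfrak P^k$ be the stack of pairs $(S,G)$, where $S\in|m\gamma|$ is integral and contained in $U$, and $G$ is a line bundle on $S$ with $\chi(G)=k$.

\begin{proposition}\label{prop:spectral}
The system $|m\gamma|$ has dimension $p$, and its general member is integral and contained in $U$. The gerbes $\mathfrak M(\bc)$ and $\mathfrak P^{-m}$ are birational.
\end{proposition}

\begin{proof}
Write a solution of $\bc$ in the form $C_i=X_{i+1}^{-1}X_{i+2}$, and put $f=\det\sum x_iX_i$. Near the point $t_i=\xi$, bring this matrix to Smith normal form modulo $u$. We see that $f\in\prod_l(u,t^{s_l})$, where the $s_l$ are the sizes of the Jordan blocks. By~\eqref{eq:ideal}, $f$ defines a member of $|m\gamma|$. It contains no $D_i$, so it is disjoint from $D$. Thus the general member lies in $U$, and
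\[
\dim|m\gamma|\geq h^0(m\gamma-D)\geq\chi(K+m\gamma)=p .
\]

Suppose that the general member is not integral. As $\Pic Z$ is countable, there are integral curves $S_1,\dots,S_k\subset U$, with $k\geq2$ and possibly repeated, for which the sum map $\prod|S_l|\to|m\gamma|$ is onto. By~\eqref{eq:system}, we have $\sum p_a(S_l)\geq p$. Each $S_l$ not contracted by $\pi$ gives, by Lemma~\ref{lem:dictionary}, a family of nonconjugate irreducible triples of dimension $2p_a(S_l)$. The other $S_l$ have genus zero and class $e_j-e_{j+1}$.

Take direct sums of one triple from each family. Omitting a curve of class $e_j-e_{j+1}$ raises $\dim\coker(C_i-\xi)^j$ by one and leaves the other numbers in Lemma~\ref{lem:dictionary} unchanged. So these direct sums define points of $\overline M(\bc)$. They lie outside $M(\bc)$, since each is reducible or has a matrix in the boundary of its class. They form a set of dimension $2\sum p_a(S_l)\geq2p$, contradicting Theorem~\ref{thm:shu}.

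Hence the general member is integral, and $\dim|m\gamma|=p$ by~\eqref{eq:system}. Each $\mathfrak P^k$ is thus irreducible of dimension $2p$. By Lemma~\ref{lem:dictionary}, the acyclic locus of $\mathfrak P^0$ maps injectively to $\mathfrak M(\bc)$, so these gerbes are birational. Finally, $\Pic Z$ is unimodular and $\gamma$ is primitive, so some line bundle $L$ has $L\cdot\gamma=-1$. Tensoring with $L$ identifies $\mathfrak P^0$ with $\mathfrak P^{-m}$.
\end{proof}

We need two further facts about these curves.

\begin{lemma}\label{lem:adjoint}
The line bundle $\OO_Z(K+\gamma)$ has no higher cohomology, has $h^0=h$, and has a section that does not vanish identically on $D$. If $h=1$, then $\zeta$ has order $m$.
\end{lemma}

\begin{proof}
The class $\gamma$ is nef by Proposition~\ref{prop:spectral}. Contract $(-1)$-curves orthogonal to $\gamma$ until none remain. We get a surface $Z'$, a primitive nef class $\gamma'$ pulling back to $\gamma$, and a reduced anticanonical curve $D'$, the image of $D$. Put $J=K_{Z'}+\gamma'$. Then $J$ and $K+\gamma$ have the same cohomology, and corresponding sections agree away from the contracted curves. It is enough to prove that $J$ has no higher cohomology and that $h^0(J-D')<h^0(J)$.

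We have $\chi(J)=h$ and $h^2(J)=0$, so $J$ is effective. A curve of negative degree for $J$ would have negative square and negative canonical degree, so it would be a $(-1)$-curve orthogonal to $\gamma'$. Hence $J$ is nef. Note that $J\cdot D'=-D'^2$ and $J^2=D'^2+2h-2$.

Suppose $h\geq2$. Then $J$ has no higher cohomology by the Kawamata--Viehweg theorem, and $J\cdot D'>0$ by the Hodge index theorem. If $J^2=0$, then $(J-D')\cdot J<0$, so $h^0(J-D')=0$. If $J^2>0$, then the same vanishing theorem gives $h^0(J-D')=\chi(J-D')=h-J\cdot D'<h$.

Suppose $h=1$. Since $J$ is nef, $D'^2=0$. By the Hodge index theorem, $D'=k\gamma'$ for an integer $k\geq1$. As $J=(1-k)\gamma'$ is effective, $J=0$, and the first assertion follows. Let $l$ be the order of $\zeta$. Then $\OO_D(l\gamma)$ is trivial, and $H^1(l\gamma)$ surjects onto $H^1(\OO_D)=\CC$. Since $\chi(l\gamma)=1$ and $h^2(l\gamma)=0$, we get $h^0(l\gamma)\geq2$. Therefore $1=\dim|m\gamma|\geq m/l$.
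\end{proof}

The next argument combines Mukai's symplectic form~\cite{Mukai1} with an idea of Mumford~\cite{Mumford}.

\begin{lemma}\label{lem:isotropic}
Let a variety $T$ carry a flat family of simple pure one-dimensional sheaves of class $m\gamma$, all supported on a fixed projective curve $S\subset U$. If each isomorphism class occurs only finitely often, then $\dim T\leq p$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a nowhere vanishing two-form on $U$. For a sheaf $F$ supported on $S$, it identifies $F$ with $F(K)$. Serre duality then gives a nondegenerate pairing $\operatorname{tr}(\Omega\,\alpha\circ\beta)$ on $\Ext^1(F,F)$. For the sheaves in our family, this space has dimension $2+(m\gamma)^2=2p$. At a general point of $T$, the Kodaira--Spencer map is injective, so it suffices to show that its image is isotropic.

Any flat family of sheaves supported on $S$ defines in this way a two-form on its base. This form is additive in short exact sequences of flat families. Indeed, the Kodaira--Spencer classes are represented by cocycles preserving a filtered resolution, and the trace is the sum of the traces on the graded pieces; see~\cite{HL}, Chapter~10.

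Over the algebraic closure of $\CC(T)$, the generic sheaf has a filtration whose quotients are twists, by powers of an ample line bundle, of structure sheaves of integral subschemes of $S$. After replacing $T$ by an open subset of a finite cover, we are reduced to constant families and to structure sheaves of graphs of maps $T\to S$. For a constant family the form is zero. For a graph it is a multiple of the pullback of $\Omega$, which is zero because $S$ is a curve.
\end{proof}

\subsection{Sheaves of rank $m$}

\begin{definition}
Let $\mathfrak F$ be the stack of simple torsion-free sheaves $E$ on $\PP^2$, of rank $m$ and with $\chi(E)=m(1-h)$, that are locally free near $\Delta$, are trivial on each $\ell_i$, and have scalar holonomy $\zeta^{-1}$. We call $E$ \emph{adapted} to $\bc$ if $\pi^*E\otimes\OO_Z(K+\gamma)$ is acyclic.
\end{definition}

The stack $\mathfrak F$ depends only on the type of $\bc$, and being adapted is an open condition. The construction below is modeled on Mukai's reflection for K3 surfaces~\cite{Mukai2}.

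\begin{proposition}\label{prop:reflection}
An irreducible component of $\mathfrak F$ containing a sheaf adapted to $\bc$ is birational to $\mathfrak M(\bc)$.
\end{proposition}

\begin{proof}
Let $\mathfrak F_0$ be the adapted locus in this component. A sheaf $E$ in $\mathfrak F$ has $c_1=0$ and $c_2=mh$. Every component through $E$ of the space of simple sheaves therefore has dimension at least $1-\chi(E,E)=1+m^2(2h-1)$. Nearby sheaves are trivial on the three lines and have holonomy in $SL_m$. Prescribing a scalar holonomy imposes $m^2-1$ equations, so $\dim\mathfrak F_0\geq2p$.

For $E$ in $\mathfrak F_0$, put $\widetilde E=\pi^*E\otimes\OO_Z(\gamma)$. Then $\widetilde E|_D$ is trivial and $\widetilde E(-D)$ is acyclic. So the evaluation map $H^0(\widetilde E)\otimes\OO_Z\to\widetilde E$ is an isomorphism along $D$, and we obtain an exact sequence
\[
0\longrightarrow\OO_Z^m\longrightarrow\widetilde E\longrightarrow F\longrightarrow0 .
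\]
The sheaf $F$ is supported in $U$, has class $m\gamma$, and has $\chi(F)=-m$. It has homological dimension at most one, as $\widetilde E$ does, so it is pure. By Serre duality, $\Ext^k(\widetilde E,\OO_Z)=0$ for all $k$. Hence every map between two such sheaves $F$ lifts uniquely to the corresponding sheaves $\widetilde E$. It follows that $F$ is simple and determines $E$. The construction works in families and is the identity on scalars.

Sending $E$ to the support of $F$ gives a map $\mathfrak F_0\to|m\gamma|$. Its fibers have dimension at most $p$ by Lemma~\ref{lem:isotropic}, and its target has dimension $p$. So it is dominant, and its general fiber has dimension $p$. If the support is integral, then $F$ is a torsion-free sheaf of rank one on it. The compactified Jacobian of an integral curve of genus $p$ in a smooth surface is irreducible of dimension $p$~\cite{AIK}, so the general $F$ is a line bundle on its support. Thus an open substack of $\mathfrak F_0$ maps injectively to $\mathfrak P^{-m}$, which has the same dimension. Now apply Proposition~\ref{prop:spectral}.
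\end{proof}

\begin{proposition}\label{prop:common}
If $\bc'$ is another solvable datum of the same type with $g=0$ and $r=3$, then some sheaf in $\mathfrak F$ is adapted to both $\bc$ and $\bc'$.
\end{proposition}

\begin{proof}
Let $Y_1\in GL_m$ be diagonal, with distinct entries forming a union of cosets of the group generated by $\zeta$. Let $Y_2$ be the permutation matrix with $Y_2Y_1Y_2^{-1}=\zeta^{-1}Y_1$, and put $Y_0=1$. Let $\mathcal T$ be the tangent bundle of $\PP^2$, and let $\partial_i$ be the standard sections of $\mathcal T(-1)$. For $z\in\PP^2$, define
\[
E_z=\coker\Bigl(\sum_iz_i\,\partial_i\otimes Y_i:\ \OO(-1)^m\longrightarrow\mathcal T(-2)^m\Bigr).
\]
For $m=1$ and $Y_i=1$, this is the ideal sheaf $I_z$.

Suppose $z\notin\Delta$. Along $\ell_i$, the normal component of the displayed map is the invertible matrix $z_iY_i$. Hence the map is injective on fibers outside a finite set disjoint from $\Delta$. So $E_z$ is torsion-free, is locally free near $\Delta$, and has $\chi(E_z)=0$. Moreover, $E_z|_{\ell_i}\cong\mathcal T_{\ell_i}(-2)^m$ is trivial. At $\ell_i\cap\ell_j$ the third vector field vanishes, and the transition from $\ell_i$ to $\ell_j$ is a scalar times $Y_iY_j^{-1}$. The three scalars have product one, as the case of $I_z$ shows. The holonomy is therefore $Y_2Y_1Y_2^{-1}Y_1^{-1}=\zeta^{-1}$.

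Since $\mathcal T$ is simple and $\Ext^1(\mathcal T(-2),\OO(-1))=0$, the endomorphisms of $E_z$ are the matrices commuting with $Y_1$ and $Y_2$. Thus $E_z$ is a direct sum indexed by our cosets, and each endomorphism is a scalar on each summand.

By Lemma~\ref{lem:adjoint}, some $D_i$ is not contained in the base locus of $K+\gamma$. Let $z$ be a general point of $\ell_i$. The monomial matrix $Y_{i+1}^{-1}Y_{i+2}$ is diagonalizable, so $E_z\cong I_{y_1}\oplus\dots\oplus I_{y_m}$ for points $y_k\in\ell_i$ that move with $z$. None of them is a center of blowup or a base point. Hence $\pi^*E_z\otimes\OO_Z(K+\gamma)$ has no higher cohomology and has $h^0=m(h-1)$. By semicontinuity, the same is true for general $z\in\PP^2$. We can therefore fix $z\notin\Delta$ for which it is true for both $\bc$ and $\bc'$.

Now choose a general point of $\PP^2$ and a general linear form on the fiber of $E_z$ there, and replace $E_z$ by the kernel. Do this $m(h-1)$ times. A nonzero section of a torsion-free sheaf does not vanish at a general point. So for both data, each step lowers $h^0$ by one and creates no higher cohomology. The resulting sheaf $E$ has $\chi(E)=m(1-h)$ and satisfies both acyclicity conditions.

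It remains to see that $E$ is simple. If $h=1$, then $E=E_z$, and there is only one coset by Lemma~\ref{lem:adjoint}. If $h\geq2$, an endomorphism of $E$ extends to $E_z$, since $E_z$ is locally free at the chosen points. It preserves the kernel of a linear form that is nonzero on every summand, so it is a scalar.
\end{proof}

\section{The main result}
\label{sec:main}

\subsection{Irreducible representations}

\begin{theorem}\label{thm:classification}
Let $\bc$ be a solvable datum of type $(m,h,\zeta)$ with $g=0$ or $r=1$. Then the datum $\bc_0=(h;\{\zeta1_m\})$ is solvable and equivalent to $\bc$. In particular, $M(\bc)$ is birational to the moduli space of irreducible solutions of
\[
\zeta\,[A_1,B_1]\cdots[A_h,B_h]=1\quad\text{in }GL_m .
\]
\end{theorem}

\begin{proof}
If $h=0$, both moduli spaces are points. If $h=1$, then $\zeta$ has order $m$ by Proposition~\ref{prop:three} and Lemma~\ref{lem:adjoint}. The clock and shift matrices then give an irreducible solution of $\bc_0$. If $h\geq2$, we may take any irreducible pair for $(A_1,B_1)$, because every element of $SL_m$ is a commutator~\cite{Shoda}. So $\bc_0$ is solvable, and its type is $(m,h,\zeta)$.

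By Proposition~\ref{prop:three}, we may replace $\bc$ and $\bc_0$ by data of this type with $g=0$ and $r=3$. By Propositions~\ref{prop:common} and~\ref{prop:reflection}, their gerbes are birational to a common component of $\mathfrak F$.
\end{proof}

The following lemma adapts the argument of~\cite{RBC}, in which one column of a matrix is found from linear equations.

\begin{lemma}\label{lem:handle}
Suppose that $g\geq1$ and that $\bc$ has a solution in which the pair $(A_1,B_1)$ is irreducible and $A_1$ has distinct eigenvalues. Then $R(\bc)$ is rational.
\end{lemma}

\begin{proof}
The remaining matrices range over $X=GL_n^{2g-2}\times\prod\cC_i$. This variety is rational, since a conjugacy class is open in an affine space bundle over a flag variety. With $A=A_1$ and $B=B_1$, the relation reads $BAB^{-1}=zA$, where $z:X\to SL_n$ is the product of the remaining factors.

Let $X'\subset X\times GL_n$ be the locus where $A$ and $zA$ have the same characteristic polynomial. It is defined by $n-1$ equations. Where $A$ has distinct eigenvalues, the possible $B$ form an open subset of a vector bundle of rank $n$ over $X'$. Fix a vector $v\neq0$. The equations of $X'$ are affine linear on each set $\{A+uv^{\mathsf T}:u\in\CC^n\}$. Suppose that their linear parts are independent at the given solution. Then near that point, $X'$ is open in a bundle of affine lines over an open subset of $X\times\CC^{n(n-1)}$. Since $R(\bc)$ is irreducible, it is rational.

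To find such a $v$, take $A=\diag(\lambda_1,\dots,\lambda_n)$ and write $u=ABw$. We have $B^{-1}zu=Aw$. So the difference of the $j$th eigenvalues of $A$ and $zA$ has derivative
\[
u_jv_j-(B^{-1}zu)_j(v^{\mathsf T}B)_j=\lambda_j\sum_k\bigl(v_jB_{jk}w_k-v_kB_{kj}w_j\bigr)
\]
in the direction $uv^{\mathsf T}$. Apart from the factors $\lambda_j$, this linear map has off-diagonal entries $v_jB_{jk}$ and column sums zero. By the matrix-tree theorem, its minor omitting the first row and column is
\[
\pm\sum_f\prod_{k\geq2}v_{f(k)}B_{f(k)k},
\]
where $f$ runs over the parent functions of trees on $\{1,\dots,n\}$ rooted at $1$. As $(A,B)$ is irreducible, we can order the basis so that for each $k\geq2$ there is $j<k$ with $B_{jk}\neq0$. Put $v_j=\epsilon^j$. The sum then has a unique nonzero term of lowest order in $\epsilon$, obtained by taking for $f(k)$ the least such $j$. So the rank is $n-1$ for general $\epsilon$.
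\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Let $\bc$ be solvable. If $g\geq2$, we can prescribe $(A_1,B_1)$ and solve for $(A_2,B_2)$ by~\cite{Shoda}, so Lemma~\ref{lem:handle} applies. It also applies to the clock and shift matrices. Thus $R(\bc_0)$ is rational for every datum $\bc_0$ in Theorem~\ref{thm:classification}. By Lemma~\ref{lem:frames}, $R(\bc)$ is rational whenever $g=0$ or $r=1$.

Scalar classes can be absorbed into the others, so only the case where $g=1$ and at least two classes are nonscalar remains. Choose $C_i\in\cC_i$ so that $C_1\cdots C_r=z_1z_2$, where $z_1$ and $z_2$ are nonscalar products of consecutive factors. By Sourour's theorem~\cite{Sourour}, a nonscalar invertible matrix is a product of two matrices with arbitrarily prescribed eigenvalues, subject only to the condition on determinants.

Choose general $\lambda_j,\lambda_j'$ with $\prod\lambda_j'=\det z_2\prod\lambda_j$. We obtain $A$ with eigenvalues $\lambda_j$ such that $A'=z_2A$ has eigenvalues $\lambda'_j$. The pair $(A,A')$ is irreducible, since an invariant subspace would give a further relation among the eigenvalues. After conjugating the factors of $z_1$, we may also assume that $A''=z_1A'$ has eigenvalues $\lambda_j$.

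We may still conjugate $z_1$, and with it $A''$, by the torus centralizing $A'$. Both $A$ and $A''$ have finitely many invariant subspaces. If an $A$-invariant subspace were invariant under the general such conjugate of $A''$, it would have finite orbit under the torus. It would then be fixed by the torus, and so be $A'$-invariant. We can therefore make $(A,A'')$ irreducible. Any $B$ with $BAB^{-1}=A''$ gives a solution to which Lemma~\ref{lem:handle} applies.
\end{proof}

\subsection{Proof of the main theorem}

A finitely generated Fuchsian group that is not cocompact is a free product of cyclic groups. The components of its representation variety are products of conjugacy classes and copies of $GL_n$, so they are rational. From now on, $\Gamma$ is cocompact, with presentation~\eqref{eq:group}.

Each representation of $\Gamma$ has a datum, given by the classes of the $c_i$. It is locally constant, and only finitely many data occur in each rank. For finite-dimensional $\Gamma$-modules, Poincar\'e duality gives $\Ext^k(V,W)\cong\Ext^{2-k}(W,V)^*$. The Euler form $\chi(V,W)$ is additive and depends only on the data of $V$ and $W$. If $V$ is simple with datum $\bc$, then $\Ext^1(V,V)$ is the tangent space to $M(\bc)$. The block upper triangular representations with diagonal blocks $W$ and $V$ form the space of cocycles $Z^1(\Gamma,V^*\otimes W)$. By duality, it has dimension
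\begin{equation}\label{eq:cocycles}
\dim V\dim W-\chi(V,W)+\dim\Hom_\Gamma(W,V).
\end{equation}

Call a module \emph{$\bc$-pure} if all of its composition factors have datum $\bc$. The dimension estimate in the next proof is of a kind used by Crawley-Boevey~\cite{CB}.

\begin{lemma}\label{lem:pure}
Let $Y$ be a component of $\Hom(\Gamma,GL_n)$ whose general point is $\bc$-pure. Then $Y$ is rational.
\end{lemma}

\begin{proof}
Let $b$ be the rank of $\bc$, write $n=eb$, and let $\dim M(\bc)=2p$. Then $\chi(V,V')=2-2p$ for all $V,V'$ in $R(\bc)$.

Suppose $p=0$. There is a unique simple module $V$ with datum $\bc$, and $\Ext^1(V,V)=0$. So $Y$ is the closure of the orbit of $V\otimes\CC^e$. This orbit is the quotient by $GL_e$ of the space of isomorphisms $V\otimes\CC^e\to\CC^n$. It is open in the Grassmannian of $e$-planes in $V^*\otimes\CC^n$, hence rational.

Suppose $p\geq2$. Let $N_j$ be the variety of block upper triangular representations with $j$ diagonal blocks in $R(\bc)$. For fixed $W\in N_{j-1}$, we have $\Hom_\Gamma(W,V)=0$ unless $V$ lies in one of finitely many orbits in $R(\bc)$. These orbits have dimension $b^2-1$, and on them $\dim\Hom_\Gamma(W,V)\leq j-1$. By~\eqref{eq:cocycles},
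\[
\dim N_j-\dim N_{j-1}\leq jb^2-1+(j-1)(2p-2)+\max(2p,j-1).
\]
Also $\dim Y\leq\dim N_e+\binom e2b^2$. On the other hand,~\eqref{eq:relation} imposes $n^2-1$ equations, so $\dim Y\geq n^2+1+e^2(2p-2)$. Together these give
\[
1+\sum_{j=1}^e\bigl(j(2p-2)+1-\max(2p,j-1)\bigr)\leq0 .
\]
The term with $j=1$ is $-1$, and all later terms are positive. So $e=1$, and Theorem~\ref{thm:irreducible} applies.

Suppose $p=1$. Nonisomorphic simple modules with datum $\bc$ have no extensions between them. A $\bc$-pure module is therefore a direct sum of modules, each with a single composition factor $V$ up to isomorphism. Choose a smooth affine surface $T\subset R(\bc)$ through $V$ and transverse to its orbit, and let $\mathcal V$ be the family of modules over $T$. The exact functor $N\mapsto\mathcal V\otimes_{\OO(T)}N$ sends the residue field at $V$ to $V$. It is bijective on $\Hom$ and $\Ext^1$ of this object with itself. It is also bijective on $\Ext^2$, since both spaces are one-dimensional and, by duality, the target is spanned by products of classes in $\Ext^1$.

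By induction on length and the five lemma, every module with composition factors $V$ thus comes from a sheaf of finite length on $T$. Such a sheaf deforms to a sum of structure sheaves of distinct points, because the variety of pairs of commuting matrices is irreducible~\cite{MT}. Hence $Y$ lies in the closure of the irreducible set of direct sums of $e$ nonisomorphic simple modules with datum $\bc$, and so equals it. It follows that $Y$ is birational to the $e$th symmetric power of the variety of pairs consisting of a $b$-plane in $\CC^n$ and a simple module structure on it with datum $\bc$. This variety is birational to the product of a Grassmannian and $R(\bc)$. It is rational by Theorem~\ref{thm:irreducible}, and symmetric powers of rational varieties are rational~\cite{Mattuck}.
\end{proof}

The induction that follows is modeled on Lusztig's treatment of nilpotent varieties~\cite{Lusztig}.

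\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$. Let $Y$ be a component, and choose $\bc$ so that the general module in $Y$ has a simple quotient with datum $\bc$. Every module $V$ has a smallest submodule $V_\bc$ with $\bc$-pure quotient. It has no simple quotient with datum $\bc$, so $\Hom_\Gamma(V_\bc,V/V_\bc)=0$. By Chevalley's theorem, the pairs $(V,V_\bc)$ form a constructible set. Let $k<n$ be the dimension of $V_\bc$ for general $V$ in $Y$. If $k=0$, Lemma~\ref{lem:pure} applies, so assume $k>0$.

Let $\widetilde Y$ be the variety of pairs $(V,W)$, where $V$ is a representation on $\CC^n$ and $W$ is a submodule of dimension $k$ with $\Hom_\Gamma(W,V/W)=0$.

\step{1}{Rationality of the components of $\widetilde Y$}

Each component is stable under $GL_n$, so it meets the preimage of the big cell of the Grassmannian. This preimage is the product of the cell with a variety of block upper triangular representations. By~\eqref{eq:cocycles}, the latter is a vector bundle over the open subset of
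\[
\Hom(\Gamma,GL_k)\times\Hom(\Gamma,GL_{n-k})
\]
where there is no nonzero map from the first module to the second. All components of this open subset are rational by induction. So are those of $\widetilde Y$.

\step{2}{Comparison with $Y$}

Some component $\widetilde Y_0$ contains the pairs $(V,V_\bc)$ for a dense set of $V\in Y$. Since $Y$ is a component, it is the closure of the image of $\widetilde Y_0$. The fibers of the projection are finite, because their tangent spaces are contained in $\Hom_\Gamma(W,V/W)=0$. So $\dim\widetilde Y_0=\dim Y$, and the pairs $(V,V_\bc)$ contain a dense open subset of $\widetilde Y_0$. The projection is injective on this subset. Hence $Y$ is birational to $\widetilde Y_0$, which is rational.
\end{proof}

\end{document}
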